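\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oq}{\overline{q}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oX}{\overline{X}}
\newcommand{\onu}{\overline{\nu}}
\renewcommand{\theenumi}{\alph{enumi}}
\allowdisplaybreaks

\title{Product Development with Breakthroughs and Breakdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A developer pays to watch the quality of a product evolve. At any time she may
return to her best version for a fee, launch that version, or quit. For Brownian
quality, Oliveros (2025) describes an optimal policy with three stages, in which
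a large setback leads first to abandonment, later to a restart, and finally to a
launch. We prove that the stages come in this order for every L\'evy process and
every concave profit function with a maximum, and we find the exact restart cost
at which the middle stage disappears. Tolerance for setbacks is continuous and
peaks at the end of the first stage whenever the discount rate plus the tail of
the upward jump measure is log-convex. The drift, the Gaussian part and the
downward jumps are unrestricted. Concavity is necessary for the order of the
stages to hold in general, and among smooth tails the log-convexity condition is
the weakest sufficient condition that is preserved by shifting the tail. Without
upward jumps we construct the whole solution from a scale function.
\end{abstract}

\maketitle

\noindent\textit{Keywords:} Innovation, impulse control, drawdown, L\'evy process.

\noindent\textit{JEL:} C61; D81, D83; O31, O32.

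\section{Introduction}

Development rarely advances at an even pace. Long stretches of small adjustments
are interrupted by a discovery that makes earlier prototypes obsolete, or by a
flaw that undoes months of work. After a bad stretch, a developer has to choose
between pressing on, going back to her best prototype, selling that prototype as
it is, and giving up.

\citet{oliveros} studies this choice when quality follows a Brownian motion and
profit is smooth and strictly concave. The main result of that paper, its
Proposition~2, says that the developer acts once quality has fallen a certain
distance below its record. We call this distance her \emph{tolerance}. She
abandons when the record is low, restarts when it is intermediate, and launches
when it is high. Tolerance rises in the first stage and falls in the other two.
The derivation rests on a differential equation for the boundary, and so on the
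record moving continuously. A breakthrough can carry the developer over an
entire stage, and her decision then depends on the value of all higher records
at once.

In this paper quality is an arbitrary L\'evy process. We obtain three main
results.

First, the order of the stages does not depend on the process
(Theorem~\ref{thm:stages}). Neither does the rise of tolerance in the first
stage or its fall in the last. The reason is that the premium from keeping the
project alive is largest at the quality where a launch just breaks even. The
restart stage exists exactly when the restart cost is below the value, at that
quality, of a project that cannot be restarted.

Second, tolerance also falls during the restart stage if
\begin{equation}\label{LC}\tag{LC}
u\longmapsto r+\onu(u)\quad\text{is log-convex on }(0,\infty),
\end{equation}
where $r$ is the discount rate and $\onu(u)$ is the arrival rate of upward jumps
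larger than $u$ (Theorem~\ref{thm:shape}). This covers all processes without
upward jumps. It also covers exponential jumps and their mixtures, and the
stable, tempered stable and variance gamma processes. The proof of this theorem
is the main technical step of the paper.

Third, neither hypothesis can be dropped (Proposition~\ref{prop:sharp}). Any
failure of concavity above the break-even quality reverses the last two stages
for some Brownian motion, discount rate and costs. When \eqref{LC} fails,
tolerance may rise during the restart stage. For the tails
$\onu(u)=\lambda((1-u)^+)^2$, for example, a falling tolerance is guaranteed if
and only if $\lambda\le r$, which is exactly \eqref{LC}.

Section~\ref{sec:lit} discusses related work and Section~\ref{sec:model} sets up
the problem. Section~\ref{sec:solve} contains the results above and the explicit
solution without upward jumps. Section~\ref{sec:costs} signs the effects of the
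two fixed costs on the cutoffs between stages. Proofs are collected in the
appendices.

\section{Literature Review}\label{sec:lit}

Following \citet{callander}, a number of papers represent trial and error by a
Brownian path. In \citet{urgun}, \citet{wong}, \citet{cetemen} and
\citet{howes}, agents move along the path, can recall its best point, and stop
after a large enough drawdown. \citet{oliveros} adds the option of resuming
development from the best point, and is the work closest to ours. The model, the
three-stage description and the Brownian boundary equations are taken from
there. That paper infers the order of the stages from the monotonicity of the
value in the record. Since the launch payoff also grows with the record, a
single-crossing property is needed, and we supply it. The condition for the
restart stage to exist and the signs for the launch cutoff in
Section~\ref{sec:costs} also go beyond that paper in the Brownian case.

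Without restarts, ours is an optimal stopping problem for a running maximum, as
in \citet{shepp} and \citet{peskir}. For exponential payoffs and L\'evy
processes without upward jumps, such problems are solved with scale functions by
\citet{avram}, \citet{ott} and \citet{ko}. Our equation for the launch stage is
the one of \citet{ko} with a general payoff. These methods use the continuity of
the maximum, which our two theorems do not require.

The treatment of upward jumps combines two classical tools. One is the theorem
of \citet{kaluza} on power series with log-convex coefficients, together with
its extension to quotients \citep[Chapter~IV]{hardy}; see also \citet{baricz}.
The other is a probabilistic form of the Szeg\H{o}-type recursions of
\citet{baxter}. The factorization we obtain from them is a discrete relative of
the regenerative embeddings of \citet{bertoin}. Log-convex tails are known to
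give concave renewal functions \citep{brown}, and they appear as an optimality
condition in the dividend problem with one-sided jumps \citep{loeffen}.

\section{The model}\label{sec:model}

The developer discounts at rate $r>0$ and pays a flow cost $rc>0$ while the
project lasts. A restart costs $R>0$. Launching quality $m$ yields $\pi(m)-L$,
and abandoning yields zero. No ordering of $c$, $R$ and $L$ is imposed.

The function $\pi:\mathbb R\to\mathbb R$ is concave and first attains its
maximum at $\oq$, with $\pi(\oq)>L$. Excess quality can be discarded, so $\pi$
is constant on $[\oq,\infty)$.\footnote{Without upward jumps this convention is
immaterial: a record that starts below $\oq$ cannot pass $\oq$ without visiting
it, and launching is optimal there. A profit function on $[0,\infty)$ with
finite slope at $0$, as in \citet{oliveros}, can be extended linearly to the
left. This does not affect states with a nonnegative record.} The
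\emph{break-even quality} $\ell<\oq$ is the unique solution of $\pi(\ell)=L$.

\subsection{Development process}
Let $X$ be a real L\'evy process with $X_0=0$, equipped with its usual
filtration. Write $\nu$ for its L\'evy measure, $\onu(u)=\nu((u,\infty))$,
$\oX_t=\sup_{s\le t}X_s$ and $\|X\|_t=\sup_{s\le t}|X_s|$. No moments are
assumed.

The state consists of the record $M_t$ and the gap $Z_t\le0$ between current
quality and the record. From $(z,m)$, and until the first intervention,
\begin{equation}\label{eq:free}
M_t=m+(z+\oX_t)^+,\qquad Z_t=z+X_t-(z+\oX_t)^+.
\end{equation}
A restart sets $Z$ to zero and leaves $M$ unchanged.\footnote{Allowing restarts
from inferior versions would add nothing, because the value is nondecreasing
in $z$.} A \emph{policy} is a stopping time $T\le\infty$ together with stopping
times $\tau_1\le\tau_2\le\cdots$ tending to infinity, each of which is either at
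most $T$ or infinite. The developer restarts at the finite $\tau_i$ and ends the
project at $T$. On $\{T<\infty\}$,
\begin{equation}\label{eq:gain}
M_T-m=(z+\oX_{\tau_1\wedge T})^+
+\sum_{i:\,\tau_i<\infty}\ \sup_{\tau_i\le s\le\tau_{i+1}\wedge T}(X_s-X_{\tau_i}).
\end{equation}
For a fixed policy, the right side does not depend on $m$.

Put $G(m)=c+(\pi(m)-L)^+$. This function is nondecreasing, is bounded by
$\oG=G(\oq)$, and has a finite Lipschitz constant $\Lambda$. Flow costs add up
to $c(1-e^{-rT})$, so the developer's value is $V-c$, where
\begin{equation}\label{eq:value}
V(z,m)=\sup\ \E\Big[e^{-rT}G(M_T)-R\sum_i e^{-r\tau_i}\Big].
\end{equation}
The supremum is over all policies, and terms at infinite times are zero.

\section{Solving the model}\label{sec:solve}

We first show that a boundary policy is optimal. We then order the stages, study
the shape of the boundary, and test the hypotheses. Differential equations enter
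only in the last subsection.

\subsection{Simplifying the problem}
Define
\[
v(m)=V(0,m),\qquad \Delta(m)=v(m)-G(m),\qquad K(m)=\max\{G(m),\,v(m)-R\}.
\]
Thus $\Delta\ge0$ is the premium of a project at its record over ending it, and
$K$ is the value of the best intervention. A restart is strictly better than
ending the project exactly when $\Delta(m)>R$.

\begin{proposition}\label{prop:reduce}
The function $V$ is nondecreasing and $\Lambda$-Lipschitz in each variable, and
\begin{equation}\label{eq:stop}
V(x-m,m)=\sup_\tau\E\big[e^{-r\tau}K\big(m\vee(x+\oX_\tau)\big)\big],
\qquad x\le m.
\end{equation}
The tolerance
\[
d(m)=\min\{y\ge0: V(-y,m)=K(m)\}
\]
is finite, and $m-d(m)$ is nondecreasing. It is optimal to intervene as soon as
$Z_t\le-d(M_t)$, restarting if $\Delta(M_t)>R$ and ending the project otherwise.
Under this policy $T<\infty$ almost surely.
\end{proposition}

The free boundary $z^*$ of \citet{oliveros} is $-d$.

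\subsection{The three stages}
Let
\[
R^*=\sup_\tau\E\big[e^{-r\tau}G(\ell+\oX_\tau)\big]-c
\]
be the value of a break-even project that cannot be restarted. It does not
depend on $R$.

\begin{theorem}\label{thm:stages}
For every L\'evy process there are finite cutoffs
$m_0\le\ell\le m_1\le m^*\le\oq$ with the following properties.
\begin{enumerate}
\item The premium $\Delta$ is nondecreasing on $(-\infty,\ell]$, strictly
decreasing on $[\ell,m^*]$, and zero on $[m^*,\infty)$.
\item When she intervenes, the developer optimally abandons if $m\le m_0$,
restarts if $m_0<m<m_1$, and launches if $m\ge m_1$.
\item If $R<R^*$, then $m_0<\ell<m_1<m^*$. If $R\ge R^*$, then $m_0=m_1=\ell$
and restarts have no value.
\item For $m\le m_0$ we have $d(m)=(d(m_0)-m_0+m)^+$. On $[m_1,\infty)$ the
tolerance is nonincreasing, and it vanishes there exactly when $m\ge m^*$.
\end{enumerate}
\end{theorem}

Below $\ell$, a higher record improves the developer's prospects and leaves her
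exit payoff at zero. Above $\ell$, concavity makes a higher record raise the
payoff from launching now by at least as much as the payoff from any later
launch. The set $\{\Delta>R\}$ is therefore empty or an interval around $\ell$.

Part (c) qualifies the strict inequality $m_0<m_1$ in
\citet[Proposition~2]{oliveros}. Replacing $X$ by $\varepsilon X$ and letting
$\varepsilon\to0$ sends $R^*$ to zero, by dominated convergence. Hence, whatever
the profit function and the costs, the restart stage is absent for some Brownian
motions with positive drift.

\subsection{The shape of the boundary}
Theorem~\ref{thm:stages} leaves open how tolerance moves between $m_0$ and
$m_1$. Two forces act there. As the launch approaches, delay becomes more
expensive, which favors restarting sooner. But a jump also becomes more likely
to land where profit is flat, so its starting point matters less. Under
\eqref{LC} the first force prevails.

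\begin{theorem}\label{thm:shape}
Suppose \eqref{LC} holds. Then $d$ is continuous on $\mathbb R$ and
nonincreasing on $[m_0,\infty)$. In particular, tolerance is single-peaked and
attains its maximum at $m_0$.
\end{theorem}

Sums of log-convex functions are log-convex. So \eqref{LC} holds for every $r$
if $\onu$ is zero or log-convex, and in particular if $\nu$ has a completely
monotone density on $(0,\infty)$.

The proof first treats processes on a lattice. There a larger tolerance makes
the next improvement of the record larger in the hazard-rate order, when
discounting is counted as an infinite improvement. Log-convexity turns this
comparison into a factorization of generating functions, and the factorization
drives a backward induction on the record. A stability lemma then carries the
result to general processes.

\subsection{The role of the hypotheses}

\begin{proposition}\label{prop:sharp}\leavevmode
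\begin{enumerate}
\item Let $\pi$ be nondecreasing, Lipschitz and eventually constant, but not
concave on $\{\pi>L\}$. Then there are $r,c,R>0$, a Brownian motion with
positive drift, and records $m<m'$ such that the unique best intervention is a
launch at $m$ and a restart at $m'$.
\item Fix $r>0$. Let $X$ be a compound Poisson process with only upward jumps.
Suppose $\onu$ is $C^2$ on some interval $[0,u_0)$ and
$(\log(r+\onu))''(0)<0$. Then there are a concave $\pi$, costs, and records
$m_0<m<m'<m_1$ with $d(m)<d(m')$. If $\onu$ is strictly decreasing where it is
positive, this remains true after a small Brownian component is added.
\end{enumerate}
\end{proposition}

Condition \eqref{LC} passes from $\onu$ to the shifted tails $\onu(y+\cdot)$,
$y>0$. Theorem~\ref{thm:shape} and part (b) thus give an equivalence.
\emph{A $C^2$ tail satisfies \eqref{LC} if and only if tolerance is
nonincreasing on $[m_0,\infty)$ for every process whose upward jumps have one of
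these shifted tails, every concave profit function and all costs.}

For $\onu(u)=\lambda((1-u)^+)^2$ and $u<1$, the sign of $(\log(r+\onu))''(u)$ is
that of $r-\lambda(1-u)^2$. Theorem~\ref{thm:shape} applies if $\lambda\le r$
and part (b) applies if $\lambda>r$, as announced in the introduction.

\subsection{The solution without upward jumps}
Suppose $X$ has no upward jumps and its paths are not monotone. Its $r$-scale
function $w$ is the continuous, strictly increasing function on $[0,\infty)$
satisfying
\[
\int_0^\infty e^{-\xi x}w(x)\,dx=\frac1{\log\E[e^{\xi X_1}]-r}
\]
for large $\xi$. One has $w(0)\ge0$, with equality exactly when $X$ has
unbounded variation \citep[Chapter~8]{kyprianou}. Put
$g(x)=1+r\int_0^{x^+}w(y)\,dy$. For Brownian motion and $x\ge0$, this is the
function $g$ of \citet{oliveros}.

\begin{proposition}\label{prop:explicit}
In this case $V(z,m)=K(m)\,g(z+d(m))$, and the boundary is determined as
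follows.
\begin{enumerate}
\item $m^*=\min\{m\ge\ell:\pi'_+(m)\le r\,w(0)\,G(m)\}$, where $\pi'_+$ is the
right derivative.
\item There is exactly one continuous function $d_\infty$ on $[\ell,m^*]$ that
vanishes at $m^*$, is positive and locally Lipschitz on $[\ell,m^*)$, and
satisfies almost everywhere\footnote{For Brownian motion this is the equation
derived in the appendix of \citet{oliveros}. The display in Proposition~2 of
that paper differs from it.}
\begin{equation}\label{eq:ode}
d_\infty'=1-\frac{\pi'}{\pi-L+c}\,\frac{g(d_\infty)}{g'(d_\infty)}.
\end{equation}
Moreover $R^*=c\,(g(d_\infty(\ell))-1)$, and $d=d_\infty$ on $[m_1,m^*]$.
\item If $R<R^*$, then $m_1$ is the unique root of
$G(m)\,(g(d_\infty(m))-1)=R$, and
\[
\int_{d(m_1)}^{d(m)}\frac{dy}{g(y)-1}=m_1-m\quad(m_0\le m\le m_1),
\qquad g(d(m_0))=1+\frac Rc .
\]
\end{enumerate}
\end{proposition}

The restart stage is thus solved by one integration. For driftless Brownian
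motion with variance $\sigma^2$, we have $g(y)=\cosh\gamma y$ with
$\gamma=\sqrt{2r}/\sigma$, and part (c) becomes
\[
\coth\frac{\gamma d(m)}2=\sqrt{1+\frac{2c}R}+\gamma\,(m-m_0),
\qquad m_0\le m\le m_1 .
\]

\section{The costs of restarting and launching}\label{sec:costs}

The cutoffs $m_0$ and $m_1$ bound a level set of $\Delta$, so their response to
costs can be found without differentiating the boundary.

\begin{corollary}\label{cor:costs}
For every L\'evy process, $m_0$ is strictly increasing and $m_1$ is strictly
decreasing in $R\in(0,R^*)$. Both cutoffs are nondecreasing in $L<\pi(\oq)$.
\end{corollary}

Dearer restarts shrink the middle stage from both ends, and a dearer launch
moves both ends up. \citet{oliveros} allows $m_1$ to move in either direction
with $R$ and leaves its response to $L$ unsigned. In our notation, the formula
obtained there for $dm_1/dR$ is $1/\Delta'(m_1)$. Theorem~\ref{thm:stages}(a)
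shows that its positive case never occurs.

\section{Conclusion}

The sequence of quitting, restarting and launching follows from diminishing
returns to quality and from stationary independent increments. It survives
breakthroughs and breakdowns of any size. The prediction that a developer grows
less tolerant while she is restarting is more delicate. Breakdowns alone never
overturn it. Breakthroughs can, but not when \eqref{LC} holds.

Two questions remain. Our necessity result concerns a tail together with its
shifts, and we do not characterize the individual processes for which tolerance
falls. We also make no claim about differentiability of the boundary in the
presence of upward jumps.

\appendix

\section{Main proofs}

Since $V\ge c>0$, the supremum in \eqref{eq:value} may be restricted to policies
with
\begin{equation}\label{eq:budget}
\E\sum_i e^{-r\tau_i}\le\oG/R.
\end{equation}

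\subsection*{Proof of Proposition \ref{prop:reduce}}
This proof does not use concavity. Monotonicity and the Lipschitz bounds follow
from \eqref{eq:gain} and \eqref{eq:value}.

For a bounded Lipschitz $f\ge0$, let
$\mathcal Sf(z,m)=\sup_\tau\E[e^{-r\tau}f(M_\tau)]$, where $(Z,M)$ is the Feller
process \eqref{eq:free}. We use the basic theorem of optimal stopping
\citep[Section~2]{ps}: the process $e^{-rt}\mathcal Sf(Z_t,M_t)$ is a
supermartingale, and it is a martingale when stopped at the first time that
$\mathcal Sf(Z_t,M_t)=f(M_t)$.

Following the usual iteration for impulse control \citep{os}, put
\[
U_0=\mathcal SG,\qquad U_{n+1}=\mathcal S\big(G\vee(U_n(0,\cdot)-R)\big).
\]
These functions increase with $n$, are bounded by $\oG$, and are
$\Lambda$-Lipschitz in each variable. By monotone convergence their limit
satisfies $U=\mathcal S\widetilde K$, where
$\widetilde K=G\vee(U(0,\cdot)-R)$.

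Take any policy. Apply the supermartingale property between interventions, the
inequality $U(z,m)\ge U(0,m)-R$ at restarts, and $U\ge G$ at $T$. Since $U$ is
bounded and $\tau_i\to\infty$, the policy earns at most $U(z,m)$.

Now intervene whenever $U=\widetilde K$, restarting if $U(0,M)-R>G(M)$ and
ending the project otherwise. At each restart $U(0,M)-U(Z,M)=R$, so
$Z\le-R/\Lambda$. As $X$ has c\`adl\`ag paths, restarts do not accumulate, and
this rule is a policy. For it, all the inequalities above are equalities. Hence
$U=V$, formula \eqref{eq:stop} holds, and the rule is optimal. From now on,
\emph{the (super)martingale property} refers to $e^{-rt}V(Z_t,M_t)$ along
\eqref{eq:free}.

Suppose $V(-y,m)>K(m)$ for all $y$. From $(-y,m)$ the martingale property then
holds up to the first time $\sigma_y$ at which $X$ exceeds $y$. This gives
$c\le\oG\,\E e^{-r\sigma_y}$, which fails for large $y$. So $d(m)$ is finite,
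and by monotonicity $V(z,m)=K(m)$ exactly when $z\le-d(m)$.

For $m<m'$ and any $s$ we have $K(m'\vee s)-K(m\vee s)\le K(m')-K(m)$. By
\eqref{eq:stop}, $V(x-m,m)-K(m)$ is nonincreasing in $m\ge x$. Hence $m-d(m)$ is
nondecreasing.

On $[\oq,\infty)$ we have $V=\oG$ and $d=0$. With the previous paragraph, this
bounds $d$ on $[m,\infty)$ by some $b<\infty$. If $X$ has nonincreasing paths,
then $V=G$ and $T=0$. Otherwise there is a $t>0$ with
$\Pr(X_t>b+\oq-m)>0$. While the project runs, $Z+M\ge m-b$, and restarts only
raise $Z+M$. So the project has ended by time $(n+1)t$ if
$X_{(n+1)t}-X_{nt}>b+\oq-m$. Almost surely this happens for some $n$. \qed

\subsection*{Proof of Theorem \ref{thm:stages}}
(a) On $(-\infty,\ell]$ we have $\Delta=v-c$, which is nondecreasing. For
$\ell\le m<m'$ and $a\ge0$, concavity gives
$G(m'+a)-G(m+a)\le G(m')-G(m)$. Take the policy that is optimal from $(z,m')$
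and use it from $(z,m)$. By \eqref{eq:gain},
\begin{equation}\label{eq:couple}
V(z,m')-V(z,m)\le\E[e^{-rT}]\,\big(G(m')-G(m)\big).
\end{equation}
Thus $V(z,\cdot)-G$ is nonincreasing on $[\ell,\infty)$ for every $z$. Put
$m^*=\min\{m\ge\ell:\Delta(m)=0\}\le\oq$. If $z=0$ and $m'<m^*$, then
$G(m')>G(m)$, and $\Pr(T>0)>0$ because $\Delta(m')>0$. So \eqref{eq:couple}
gives $\Delta(m')<\Delta(m)$.

(b) and (c). We first show that $\Delta(m)\to0$ as $m\to-\infty$. Under
\eqref{eq:budget}, the number $N_t$ of restarts up to time $t$ has mean at most
$e^{rt}\oG/R$. On $\{T\le t\}$, \eqref{eq:gain} gives
$M_T-m\le2(N_t+1)\|X\|_t$. Hence
\[
v(m)-c\le\oG e^{-rt}+\oG\,\sup\Pr\big(2(N_t+1)\|X\|_t>\ell-m\big),
\]
with the supremum over policies satisfying \eqref{eq:budget}. Let $m\to-\infty$
and then $t\to\infty$.

If $R<R^*$, then $\Delta(\ell)\ge R^*>R$. By (a) and continuity, $\{\Delta>R\}$
is a bounded interval $(m_0,m_1)$ with $m_0<\ell<m_1<m^*$.

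Suppose $R\ge R^*$. The argument for (a), restricted to policies without
restarts, shows that $U_0(0,\cdot)-G$ is largest at $\ell$, where it equals
$R^*$. Then $U_1=U_0$, so $V=U_0$ and $\Delta\le R$. Put $m_0=m_1=\ell$. In both
cases (b) follows from Proposition~\ref{prop:reduce}.

(d) We have $K=c$ on $(-\infty,m_0]$. So the right side of \eqref{eq:stop} does
not depend on $m\in[x,m_0]$. It equals $c$ exactly when $x\le m_0-d(m_0)$, which
gives the formula for $d$. On $[m_1,\infty)$ we have $K=G$, so \eqref{eq:couple}
shows that $d$ is nonincreasing. Finally, $d(m)=0$ if and only if
$\Delta(m)=0$. \qed

\subsection*{Proof of Theorem \ref{thm:shape}}
For the next two lemmas, let $X$ be an integer-valued compound Poisson process
with $\nu(\{-1\})>0$, and assume that the sequence
\[
\theta(u)=r+\nu((u,\infty)),\qquad u=0,1,2,\dots,
\]
is log-convex. Under $\E_y$ let $D_t=y-X_t$. For $n\ge1$ let $\zeta_n$ be the
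exit time of $D$ from $\{0,\dots,n-1\}$, and define
\[
\gamma_n=\E_0[e^{-r\zeta_n};D_{\zeta_n}\ge n],\qquad
P_n(s)=\frac1{1-\gamma_n}\sum_{j\ge1}\E_0[e^{-r\zeta_n};D_{\zeta_n}=-j]\,s^j .
\]
The series $P_n$ describes the discounted law of the next improvement of the
record for a developer who restarts whenever the drawdown reaches $n$. The
numbers $\gamma_n<1$ are nonincreasing in $n$, because
$D_{\zeta_{n+1}}\ge n+1$ implies $D_{\zeta_n}\ge n$, and
$\zeta_n\le\zeta_{n+1}$.

\begin{lemma}\label{lem:factor}
For $1\le k\le n$ there is a formal power series $Q$, with nonnegative
coefficients and no constant term, such that $1-P_k=(1-Q)(1-P_n)$.
\end{lemma}

\begin{proof}
For integers $u\ge0$ put
\[
A_n(u)=\E_0\int_0^{\zeta_n}e^{-rt}\theta(D_t+u)\,dt,\qquad
B_n(u)=\E_{n-1}\int_0^{\zeta_n}e^{-rt}\theta(D_t+u)\,dt .
\]
Each $A_n$ is a nonzero nonnegative combination of shifts of $\theta$, so it is
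positive and log-convex. By the compensation formula,
\[
A_n(u)=1-\E_0[e^{-r\zeta_n}]+\E_0[e^{-r\zeta_n};D_{\zeta_n}<-u].
\]
Hence $A_n(0)=1-\gamma_n$ and
\begin{equation}\label{eq:tail}
1-P_n(s)=(1-s)\sum_{u\ge0}\frac{A_n(u)}{A_n(0)}\,s^u .
\end{equation}

\emph{Step 1: $A_{n+1}/A_n$ is nondecreasing in $u$.}
Consider $D$ in $\{0,\dots,n\}$. From $0$, apply the strong Markov property on
leaving $\{0,\dots,n-1\}$. From $n$, apply it on leaving $\{1,\dots,n\}$. This
gives
\[
A_{n+1}(u)=A_n(u)+\alpha_nB_{n+1}(u),\qquad
B_{n+1}(u)=B_n(u+1)+\beta_nA_{n+1}(u),
\]
where $\alpha_n=\E_0[e^{-r\zeta_n};D_{\zeta_n}=n]$ and
$\beta_n=\E_{n-1}[e^{-r\zeta_n};D_{\zeta_n}=-1]$ lie in $[0,1)$. With
$x_n=B_{n+1}/A_n$ we obtain
\begin{gather*}
(1-\alpha_n\beta_n)\,x_n(u)
=\frac{B_n(u+1)}{A_n(u+1)}\cdot\frac{A_n(u+1)}{A_n(u)}+\beta_n,\\
\frac{A_{n+1}}{A_n}=1+\alpha_nx_n,\qquad
\frac{B_{n+1}}{A_{n+1}}=\frac{x_n}{1+\alpha_nx_n}.
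\end{gather*}
If $B_n/A_n$ is nondecreasing, then so is $x_n$, by log-convexity of $A_n$.
Therefore so are $A_{n+1}/A_n$ and $B_{n+1}/A_{n+1}$. Since $B_1=A_1$, the claim
follows by induction.

\emph{Step 2: the quotient.}
Put $a_u=A_n(u)/A_n(0)$ and $b_u=A_k(u)/A_k(0)$. By Step~1, $b_u/a_u$ is
nonincreasing. Kaluza's theorem states that if $(a_u)$ is positive and
log-convex with $a_0=1$, then
\[
\Big(\sum_{u\ge0}a_us^u\Big)^{-1}=1-\sum_{j\ge1}f_js^j
\quad\text{with all }f_j\ge0 .
\]
By \eqref{eq:tail}, $(1-P_k)/(1-P_n)$ has constant term $1$, and for $u\ge1$ its
coefficient of $s^u$ is
\[
b_u-\sum_{j=1}^uf_jb_{u-j}
\le\frac{b_u}{a_u}\Big(a_u-\sum_{j=1}^uf_ja_{u-j}\Big)=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lattice}
The function $n(m)=\lceil d(m)\rceil$ is nonincreasing on the integers
$m\ge m_0$.
\end{lemma}

\begin{proof}
All records in this proof are integers at least $m_0$. Let $\hat m$ be the
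largest integer below $m^*$. We have $n(m)=0$ for $m>\hat m$, so we may assume
$\hat m\ge m_0$. By Theorem~\ref{thm:stages}, $n(m)\ge1$ for $m\le\hat m$, and
\[
\delta=v-K=\min\{\Delta,R\}
\]
is nonincreasing on $[m_0,\infty)$.

Let power series act on sequences through $(s^jf)(m)=f(m+j)$. Put
$\nabla v(m)=v(m+1)-v(m)$. This sequence vanishes for $m\ge\oq$, so every formal
series acts on it by finite sums. Let $C_n=\gamma_n/(1-\gamma_n)$, which is
nonincreasing in $n$, and define
\[
\Gamma_n(m)=(1-P_n)v(m)+C_n\delta(m)
=\frac{v(m)-(1-\gamma_n)P_nv(m)-\gamma_nK(m)}{1-\gamma_n}.
\]
The supermartingale property from $(0,m)$, applied at $\zeta_n$, gives
\[
v(m)\ge(1-\gamma_n)P_nv(m)
+\E_0\big[e^{-r\zeta_n}V(-D_{\zeta_n},m);D_{\zeta_n}\ge n\big],
\]
with equality if $n\le n(m)$. For an integer $y\ge0$ we have $V(-y,m)\ge K(m)$,
with equality exactly when $y\ge n(m)$. Also $D_{\zeta_n}=n$ has positive
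probability, because $\nu(\{-1\})>0$. Thus, for $m\le\hat m$,
\begin{equation}\label{eq:gaps}
\Gamma_n(m)\ge0\ \ (n\ge1),\qquad \Gamma_{n(m)}(m)=0,\qquad
\Gamma_k(m)>0\ \ (1\le k<n(m)).
\end{equation}
Taking differences in the definition of $\Gamma_n$ gives
\begin{equation}\label{eq:diff}
(1-P_n)\nabla v(m)=\Gamma_n(m+1)-\Gamma_n(m)+C_n\big(\delta(m)-\delta(m+1)\big).
\end{equation}
The first inequality in \eqref{eq:gaps} holds at every record, so
\begin{equation}\label{eq:own}
(1-P_{n(m)})\nabla v(m)\ge0\qquad(m\le\hat m).
\end{equation}

We prove by downward induction on $m\le\hat m$ that
\begin{equation}\label{eq:ind}
(1-P_{n(m)})\nabla v(j)\ge0\quad\text{for all }j\ge m,
\end{equation}
and obtain the monotonicity of $n$ along the way. For $j>\hat m$, the sequence
$\nabla v(j)=G(j+1)-G(j)$ is nonnegative and nonincreasing. The coefficients of
each $P_n$ are nonnegative and sum to at most one. With \eqref{eq:own}, this
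proves \eqref{eq:ind} at $\hat m$.

Suppose \eqref{eq:ind} holds at $m+1\le\hat m$, and write $n=n(m+1)$. For
$1\le k<n$, \eqref{eq:diff} gives
\begin{align*}
\Gamma_k(m)-\Gamma_n(m)={}&\big[\Gamma_k(m+1)-\Gamma_n(m+1)\big]
+(P_k-P_n)\nabla v(m)\\
&+(C_k-C_n)\big(\delta(m)-\delta(m+1)\big).
\end{align*}
The first term is positive by \eqref{eq:gaps}, and the last is nonnegative. By
Lemma~\ref{lem:factor}, $P_k-P_n=Q(1-P_n)$. As $Q$ has no constant term, the
middle term is a nonnegative combination of the numbers $(1-P_n)\nabla v(j)$
with $j\ge m+1$. It is therefore nonnegative. So $\Gamma_k(m)>0$ for all
$1\le k<n$, and hence $n(m)\ge n(m+1)$.

Lemma~\ref{lem:factor}, now applied to the pair $n\le n(m)$, gives a series
$\widetilde Q$ with nonnegative coefficients such that
\[
1-P_{n(m)}=(1+\widetilde Q+\widetilde Q^2+\cdots)(1-P_n).
\]
Thus $(1-P_{n(m)})\nabla v(j)\ge0$ for $j\ge m+1$. The case $j=m$ is
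\eqref{eq:own}. This completes the induction.
\end{proof}

Now let $X$ be any L\'evy process satisfying \eqref{LC}. Then $\onu$ is convex
and decreases to zero, so it is strictly decreasing where it is positive.
Lemma~\ref{lem:stable}(b) of Appendix~\ref{app:stable}, with $X^j=X$, shows that
$d$ is continuous. If $R\ge R^*$, monotonicity is part of
Theorem~\ref{thm:stages}. Assume $R<R^*$.

Let $(\mu,\sigma^2,\nu)$ be the triplet of $X$, with truncation at $|u|\le1$.
For $0<h<1$ and $u>0$ put $[u]=h(\lceil u/h\rceil-1)$ and $[-u]=-[u]$. Let
\[
\mu_h=\mu-\int_{h<|u|\le1}[u]\,\nu(du).
\]
Define a compound Poisson process $X^h$ on $h\mathbb Z$ as follows. Its L\'evy
measure $\nu_h$ is the image under $[\,\cdot\,]$ of the restriction of $\nu$ to
$\{|u|>h\}$, plus atoms at $\pm h$ of masses
$\sigma^2/(2h^2)+(\pm\mu_h)^+/h+1$. Then
\[
\nu_h((kh,\infty))=\onu((k+1)h)\quad(k\ge1),\qquad
\nu_h((0,\infty))\ge\onu(h).
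\]
Raising the first term of a log-convex sequence preserves log-convexity. So
Lemma~\ref{lem:lattice} applies to $X^h$ when quality is measured in units of
$h$.

The logarithm of the characteristic function of $X^h_1$ is
\begin{multline*}
i\xi\mu+(\sigma^2h^{-2}+2)(\cos\xi h-1)\\
+\int_{|u|>h}\big(e^{i\xi[u]}-1-i\xi[u]\mathbf 1_{|u|\le1}\big)\nu(du)
+O(\xi^2h|\mu_h|).
\end{multline*}
We have $|[u]|\le|u|$, $[u]\to u$, and $h|u|\le u^2$ on $\{|u|>h\}$. Dominated
convergence gives $h\mu_h\to0$ and shows that $X_1^h\to X_1$ in law as $h\to0$.

Fix $m_0<m<m'$ and choose $x\in(m_0,m\wedge\ell)$. Then $\Delta(x)>R$. By
Lemma~\ref{lem:stable}(a) the same holds for $X^h$ when $h$ is small, so the
first cutoff of $X^h$ lies below $x$. Choose points $m_h\to m$ and $m_h'\to m'$
of $h\mathbb Z$. By Lemma~\ref{lem:lattice}, the tolerance $d_h$ of $X^h$
satisfies $d_h(m'_h)\le d_h(m_h)+h$ for small $h$. Lemma~\ref{lem:stable}(b)
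gives $d(m')\le d(m)$, and continuity extends this to $m=m_0$. \qed

\subsection*{Proof of Proposition \ref{prop:sharp}}
(a) Choose $a<m'<b$ in $\{\pi>L\}$ such that $\pi(m')$ lies strictly below the
chord from $a$ to $b$. The slope $k$ of this chord is positive. With
$f(x)=\pi(x)-kx$ we have $f(a)=f(b)>f(m')$. Let $m$ maximize $f$ on $[a,m']$, so
that $m<m'$ and $f(m)>f(m')$.

Take $X_t=t$ and $c=k/r$. For $x\ge a$,
\[
\Delta(x)=\sup_{t\ge0}\Big[e^{-rt}(\pi(x+t)-L)-k\,\frac{1-e^{-rt}}r\Big]
-(\pi(x)-L).
\]
Since $\pi$ is eventually constant, $t$ may be confined to a bounded interval
independent of $r$. As $r\to0$, therefore,
$\Delta(x)\to\sup_{[x,\infty)}f-f(x)$. With $F=\sup_{[m',\infty)}f>f(m')$, the
limits at $m$ and $m'$ satisfy
\[
(F-f(m))^+<F-f(m').
\]
So for small $r$ we can choose $R$ with $\Delta(m)<R<\Delta(m')$. By
Lemma~\ref{lem:stable}(a), these inequalities survive the addition of a small
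Brownian component.

(b) Let $\psi(s)=\E e^{-r\sigma_s}$, where $\sigma_s$ is the first time $X$
exceeds $s$, and let $\rho=r+\onu(0)$. Since $X$ is nondecreasing,
\[
1-\psi(s)=r\int_0^\infty e^{-rt}\Pr(X_t\le s)\,dt
=\frac r\rho\sum_{k\ge0}\rho^{-k}\nu^{*k}([0,s]).
\]
The terms with $k\ge3$ contribute $O(s^3)$. Expanding the others gives
\[
\psi(s)=1-\frac r\rho+\frac{r\,\onu'(0)}{\rho^2}\,s
+\frac{r\,\big(\rho\,\onu''(0)-\onu'(0)^2\big)}{2\rho^3}\,s^2+o(s^2).
\]
The coefficient of $s^2$ is negative by hypothesis. Fix a small $s>0$ and $R>0$
such that
\[
\psi(2s)-\psi(3s)>R>\psi(s)-\psi(2s).
\]
Take $\pi(m)=L+\min\{m/\varepsilon,1\}$, so that $\ell=0$. For $y>0$ we have
$\psi(y+\varepsilon)\le v(-y)\le c+\psi(y)$. As $\psi$ is right-continuous,
small $c$ and $\varepsilon$ give
\begin{equation}\label{eq:three}
v(-2s)-v(-3s)>R>v(-s)-v(-2s).
\end{equation}
In particular $\Delta(-2s)>R$, so $-2s$ and $-s$ lie in $(m_0,m_1)$.

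We claim that for $m\le0$ and $y\ge0$,
\[
y<d(m)\iff v(m-y)>K(m).
\]
Since $G(m\vee x)=G(x)$, the best policy without restarts from $(-y,m)$ earns
$v(m-y)$. This proves the implication from right to left. If $y<d(m)$, the
optimal policy never restarts, because the gap only shrinks while $M=m$ and
stays at zero afterwards. Then $v(m-y)=V(-y,m)>K(m)$, which proves the claim.

By the claim and \eqref{eq:three}, $d(-2s)\le s<d(-s)$. Translating $\pi$ places
these records at any desired level. The assertion about a Brownian component
follows from Lemma~\ref{lem:stable}. \qed

\subsection*{Proof of Proposition \ref{prop:explicit}}
We use the two-sided exit identities \citep[Theorem~8.1]{kyprianou} in the
following form. Start $X$ at $x\in[0,b]$, with $b>0$, and stop when it leaves
$[0,b]$. A payment of $k_0$ on exit below and $k_1$ on exit above has expected
discounted value
\begin{equation}\label{eq:exit}
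H_b(x;k_0,k_1)=k_0\,g(x)+\big(k_1-k_0\,g(b)\big)\frac{w(x)}{w(b)} .
\end{equation}
Here and below, $g^{-1}$ is the inverse of $g$ on $[0,\infty)$.

\emph{The value function.}
Fix $m$, omit it from the notation, and put $a=g^{-1}(v/K)$. If $d=0$, then
$V=K$ and $a=0$. Suppose $d>0$, so that $a>0$. The supermartingale property
gives $V(z)\ge H_b(z+b;K,v)$ for $z\in[-b,0]$. With $b=a$ this reads
$V(z)\ge Kg(z+a)$, so $d\ge a$. For $b<d$, the martingale property gives
$V(z)\le H_b(z+b;V(-b),v)$. Letting $b\uparrow d$, we find
\[
V(z)=Kg(z+d)+\big(v-Kg(d)\big)\frac{w(z+d)}{w(d)},\qquad -d<z\le0 .
\]
If $d>a$, then $v-Kg(d)<0$. Since $g(x)-1\le rxw(x)$, this would give $V(z)<K$
for $z$ near $-d$, which is impossible. Thus $d=g^{-1}(v/K)$ and
$V(z)=Kg(z+d)$. In particular, $d$ is continuous, and it is locally Lipschitz
where it is positive.

\emph{The derivative of $v$.}
Let $m'=m+\varepsilon>m$ and $b=g^{-1}(v(m')/K(m))$. By \eqref{eq:stop},
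\[
v(m)\le V(-\varepsilon,m')=K(m')\,g(d(m')-\varepsilon).
\]
If $b>\varepsilon$, start from $(0,m)$ and wait until $X$ leaves
$[\varepsilon-b,\varepsilon]$. The supermartingale property and \eqref{eq:exit}
give
\begin{equation}\label{eq:lower}
v(m)\ge K(m)\,g(b-\varepsilon).
\end{equation}
In that case,
\[
K(m')\big[g(d(m'))-g(d(m')-\varepsilon)\big]\le v(m')-v(m)
\le K(m)\big[g(b)-g(b-\varepsilon)\big].
\]
Let $m$ and $m'$ tend to a point $x$ with $d(x)>0$. Then $b\to d(x)$, and we
obtain
\begin{equation}\label{eq:vprime}
v'=K\,g'(d)\quad\text{on }\{d>0\}.
\end{equation}

(a) The ratio $\pi'_+/G$ is nonincreasing and right-continuous on
$[\ell,\infty)$ and vanishes at $\oq$. So the stated minimum exists; call it
$\tilde m$. At $m=m^*$ we have $v=K=G$, and \eqref{eq:lower} rules out
$b>\varepsilon$. Hence $G(m^*+\varepsilon)\le G(m^*)g(\varepsilon)$ for all
$\varepsilon>0$, which gives $\tilde m\le m^*$. Suppose $\tilde m<m^*$. Then
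$m^*>\ell$, so $m_1<m^*$. On $(\tilde m\vee m_1,m^*)$, \eqref{eq:vprime} gives
$v'=rw(d)G>\pi'_+$. This contradicts the decrease of $\Delta$.

(b) On $(m_1,m^*)$ we have $v=Gg(d)$, so \eqref{eq:vprime} shows that $d$ solves
\eqref{eq:ode}. Taking $R>R^*$ produces a solution $d_\infty$ on $[\ell,m^*]$,
with $R^*=\Delta(\ell)=c\,(g(d_\infty(\ell))-1)$.

If $d_1$ and $d_2$ are two solutions of the stated kind on an interval ending at
$m^*$, then $y_i=Gg(d_i)$ satisfies
\[
y_i'=G\,g'\big(g^{-1}(y_i/G)\big)\quad\text{almost everywhere}.
\]
The right side is increasing in $y_i$. So $(y_1-y_2)^2$ is nondecreasing, and it
vanishes at $m^*$. Hence $d_1=d_2$. By (a), $m^*$ does not depend on $R$, so
this also proves $d=d_\infty$ on $[m_1,m^*]$ for every $R$.

(c) The function $G\,(g(d_\infty)-1)$ is the premium when $R>R^*$. It is
strictly decreasing by Theorem~\ref{thm:stages}(a), and by (b) it equals
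$\Delta(m_1)=R$ at $m_1$. On $[m_0,m_1]$ we have $K=v-R=R/(g(d)-1)$.
Substituting in \eqref{eq:vprime} gives $d'=1-g(d)$, which integrates to the
stated formula. Finally, $K(m_0)=c$ gives $g(d(m_0))=1+R/c$. \qed

\subsection*{Proof of Corollary \ref{cor:costs}}
Let $R<R'<R^*$. By \eqref{eq:value}, the premiums satisfy
$\Delta_R\ge\Delta_{R'}$. On the closed interval $[m_0(R'),m_1(R')]$ we
therefore have $\Delta_R\ge R'>R$. So this interval lies inside the open
interval $(m_0(R),m_1(R))$.

For the launch cost, note that in both cases of Theorem~\ref{thm:stages}(c),
\[
m_0=\max\{m\le\ell: v(m)-c\le R\},\qquad
m_1=\min\{m\ge\ell: v(m)+L-c-\pi(m)\le R\}.
\]
As $L$ rises, $\ell$ rises, $v$ does not rise, and $v+L$ does not fall. The
first set therefore grows and the second shrinks. \qed

\section{Stability of the value and the boundary}\label{app:stable}

The following lemma does not use concavity. A subscript $j$ marks objects
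defined from $X^j$, with the same $G$, $r$ and $R$.

\begin{lemma}\label{lem:stable}
Let $X^j$ be L\'evy processes with $X^j_1\to X_1$ in law.
\begin{enumerate}
\item $V_j\to V$ uniformly.
\item If the tail $\onu$ of $X$ is strictly decreasing on
$\{u>0:\onu(u)>0\}$, then $d_j(m_j)\to d(m)$ whenever $m_j\to m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For L\'evy processes, convergence in law at time $1$ implies convergence in law
in the Skorokhod space \citep[Corollary~VII.3.6]{js}. Since $X$ has no fixed
discontinuities, $(X^j_t,\oX{}^j_t,\|X^j\|_t)$ converges in law to
$(X_t,\oX_t,\|X\|_t)$ for each $t$.

(a) Let $V^\varepsilon$ be the value when interventions are allowed only at
multiples of $\varepsilon$. Take a policy satisfying \eqref{eq:budget} and round
all its times up to this grid. Restart costs do not rise, and the first term of
\eqref{eq:gain} does not fall. The term of index $i$ falls by at most
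\[
\omega_i=\sup_{s\le\varepsilon}(X_{\tau_i+s}-X_{\tau_i}).
\]
Given the history up to a finite $\tau_i$, this variable has the law of
$\oX_\varepsilon$. The discounted terminal payoff falls by at most
$\oG r\varepsilon+\sum_ie^{-r\tau_i}(\oG\wedge\Lambda\omega_i)$. Hence
\begin{equation}\label{eq:grid}
0\le V-V^\varepsilon\le\oG r\varepsilon
+\frac{\oG}R\,\E\big[\oG\wedge\Lambda\oX_\varepsilon\big].
\end{equation}
The corresponding bound for $X^j$ converges to this one as $j\to\infty$.

By discrete-time dynamic programming, $V^\varepsilon$ is the fixed point of the
$e^{-r\varepsilon}$-contraction
\[
\mathcal Bf(z,m)=\max\{G(m),\ \mathcal Pf(z,m),\ \mathcal Pf(0,m)-R\},
\]
where $\mathcal Pf(z,m)=e^{-r\varepsilon}\E f(Z_\varepsilon,M_\varepsilon)$
along \eqref{eq:free}. By \eqref{eq:gain}, $V^\varepsilon$ is bounded and
Lipschitz. The pair $(Z_\varepsilon,M_\varepsilon)$ is a Lipschitz function of
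$(X_\varepsilon,\oX_\varepsilon)$, uniformly in $(z,m)$. Convergence in law is
uniform over uniformly bounded and uniformly Lipschitz test functions, so
\[
\sup|V_j^\varepsilon-V^\varepsilon|
\le\frac{\sup|\mathcal B_jV^\varepsilon-\mathcal BV^\varepsilon|}
{1-e^{-r\varepsilon}}\longrightarrow0 .
\]
Combine this with \eqref{eq:grid} and let $\varepsilon\to0$.

(b) If $0\le y<d(m)$, then $V(-y,m)>K(m)$, and by (a) $d_j(m_j)>y$ for large
$j$. Hence $\liminf d_j(m_j)\ge d(m)$.

Suppose that $d_j(m_j)>b>a=d(m)$ along a subsequence. Put
\[
\phi_j(x)=V_j(x\wedge0,m_j+x^+),\qquad \phi(x)=V(x\wedge0,m+x^+).
\]
These functions are nondecreasing and $\Lambda$-Lipschitz, $\phi_j\to\phi$
uniformly, and $\phi=K(m)$ on $(-\infty,-a]$. Fix $x\in(-b,-a)$ and $\eta>0$
with $[x-\eta,x+\eta]\subset(-b,-a)$. Let $\sigma_j$ be the first time that
$|X^j|>\eta$. From $(x,m_j)$ there is no intervention and no new record before
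$\sigma_j$. The martingale property therefore gives
\[
\phi_j(x)=\E\big[e^{-r(t\wedge\sigma_j)}\phi_j(x+X^j_{t\wedge\sigma_j})\big].
\]
By the strong Markov property at $\sigma_j$,
\[
\big|\E[e^{-rt}\phi_j(x+X^j_t)]-\phi_j(x)\big|
\le\Pr(\|X^j\|_t\ge\eta)\,
\Big(\oG rt+\E\big[\oG\wedge\Lambda\|X^j\|_t\big]\Big).
\]
Letting $j\to\infty$ and using the portmanteau theorem gives the same inequality
for $X$ and $\phi$.

As $t\to0$, the second factor on the right tends to zero. The first is $O(t)$,
by the L\'evy--It\^o decomposition and Doob's inequality. Thus
\[
\E[\phi(x+X_t)-K(m)]=rK(m)\,t+o(t).
\]
For bounded continuous $f$ vanishing near zero,
$t^{-1}\E f(X_t)\to\int f\,d\nu$ \citep[Corollary~8.9]{sato}. It follows that,
for every $x\in(-b,-a)$,
\[
rK(m)=\int\big(\phi(x+u)-K(m)\big)\,\nu(du)
=\int_{-a}^\infty\onu(y-x)\,\phi'(y)\,dy .
\]
The left side is a positive constant. By the hypothesis on $\onu$, the right
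side is strictly increasing in $x$ wherever it is positive. This contradiction
shows that $\limsup d_j(m_j)\le d(m)$.
\end{proof}

\end{document}
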